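\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dv}{div}

\title{Self-similarity for linear kinetic equations:\\
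a short proof by scale mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Ca\~nizo, Mischler and Tassi:
solutions of the unconfined BGK, nonlocal Fokker--Planck and (fractional)
Fokker--Planck equations approach, at an explicit rate, the product of the
velocity equilibrium and a solution of the (fractional) heat equation. We
write the solution as an average of shifted heat kernels of random scale, and
combine one perturbation estimate with a few moment bounds. The argument also
improves the theorem. It gives the second-order exponent $1/2$ for the
nonlocal equation and for the BGK equation with Gaussian or stable
equilibrium, and it removes the restrictions on the spatial Lebesgue exponent
in the fractional cases.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

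This paper concerns the behaviour as $t\to\infty$ of the solution
$f=f(t,x,v)$, with $x,v\in\R^d$, of
\begin{equation}\label{eq:kin}
  \partial_t f+v\cdot\nabla_x f=\cL f,\qquad f(0)=f_0,
\end{equation}
where $f_0$ is a probability density. The operator $\cL$ is of BGK, nonlocal
Fokker--Planck or (fractional) Fokker--Planck type:
\begin{align}
  \cL f&=F\int_{\R^d}f\dd v-f,\tag{I}\label{I}\\
  \cL f&=H_1*_vf-f+\dv_v(vf),\tag{II}\label{II}\\
  \cL f&=-(-\Delta_v)^sf+\dv_v(vf).\tag{III}\label{III}
\end{align}
Each model has an order $s\in(0,1]$, equal to $1$ in case \eqref{II}. With the
convention $\widehat g(\xi)=\int e^{-ix\cdot\xi}g(x)\dd x$, the Gaussian and
stable kernels are
\[
  \widehat{H_a}(\xi)=e^{-a|\xi|^2},\qquad
  \widehat{P_a}(\xi)=e^{-a|\xi|^{2s}},\qquad a>0.
\]
We always write $F$ for the probability density with $\cL F=0$. In case
\eqref{III} it is $\cM^s:=P_{1/(2s)}$. In case \eqref{I} it is part of the
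data, and is either $\cM^s$ or a density attracted to $\cM^s$ in the sense of
Assumption~\ref{ass:BE}. The expected profile of $f$ is $u(t,x)F(v)$, where
\[
  u(t)=P_{\kappa t}*u_0,\qquad u_0=\int f_0\dd v,\qquad
  \kappa=\begin{cases}\Gamma(2s)&\text{in case \eqref{I}},\\
  1&\text{in cases \eqref{II} and \eqref{III}}.\end{cases}
\]
Thus $u$ solves $\partial_tu=-\kappa(-\Delta)^su$, and its $L^p$ norm decays
like $t^{-q}$, with
\[
  q:=\frac d{2s}\Big(1-\frac1p\Big).
\]

The link between \eqref{eq:kin} and the heat equation has mostly been studied
through scaling limits on bounded time intervals; see \cite{BSS,DGP} for
classical diffusion, \cite{MMM,JKO} for fractional diffusion, and \cite{BM}
for rates. For large times, hypocoercivity methods give the decay of $f$
itself in weighted $L^2$ spaces \cite{BDMMS,BDL}. Ca\~nizo, Mischler and Tassi
\cite[Theorem~1.1]{CMT} proved that $f-uF$ decays strictly faster than $u$.
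Theirs is the only proof of this result that we know. It treats the three
models separately, using Wild sums and concentration inequalities for
\eqref{I} and \eqref{II}, and explicit Gaussian and Fourier computations for
\eqref{III}.

Our purpose is to prove their theorem more simply. We take the norm in $x$
first, and set
\[
  \norm{g}_{p,r}:=\big\lVert\,\norm{g(\cdot,v)}_{L^p_x}\big\rVert_{L^r_v}.
\]
This norm is invariant under translations and under the shears
$(x,v)\mapsto(x-\theta v,v)$. It is the $L^p_{x,v}$ norm if $r=p$. By
Minkowski's inequality it dominates the $L^p_xL^r_v$ norm of \cite{CMT}
whenever $r\le p$.

\begin{theorem}[Long-time behaviour]\label{thm:main}
Let $\cL$ be given by \eqref{I}, \eqref{II} or \eqref{III}. Let
$p,r\in[1,\infty]$, with $r=1$ in case \eqref{II}, and let $\nu\in(0,1]$
satisfy $\nu<2s$. Suppose that
\[
  K_0:=1+M_\nu+\norm{f_0}_{p,r}+\norm{f_0}_{p,1}<\infty,
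  \qquad\text{where } M_\nu:=\iint|v|^\nu f_0\dd x\dd v .
\]
Then
\begin{equation}\label{eq:main}
  \norm{f(t)-u(t)F}_{p,r}\le CK_0\,(1+t)^{-q-\gamma}
  \qquad\text{for all }t\ge0,
\end{equation}
where $C$ depends only on $d,s,p,r,\nu$ and $F$, and
\[
  \gamma=\begin{cases}
  \min\{\frac12,\frac\nu{2s}\}&\text{in case \eqref{I} with }F=\cM^s,\\[2pt]
  \min\{\frac12,\frac\nu{2s},\frac{\bar\delta}{2s},\delta'\}
    &\text{in case \eqref{I} under Assumption \ref{ass:BE}},\\[2pt]
  \frac\nu{2s}&\text{in cases \eqref{II} and \eqref{III}}.
  \end{cases}
\]
\end{theorem}

The theorem in \cite{CMT} takes $r=p$ in cases \eqref{I} and \eqref{III}, and
$r=1$ in case \eqref{II}. It assumes $\nu=1$ if $s>1/2$ and $\nu\in(s,2s)$
otherwise, so that $\nu/(2s)\ge1/2$. Table~\ref{tab} compares the exponents for
these values. As observed in \cite{CMT}, a diffusive limit which is uniform
for large times follows by scaling.

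\begin{corollary}[Diffusive limit]
Under the hypotheses of Theorem~\ref{thm:main}, let $\varepsilon\in(0,1]$ and
let $f^\varepsilon$ solve
$\varepsilon^{2s}\partial_tf^\varepsilon+\varepsilon v\cdot\nabla_xf^\varepsilon
=\cL f^\varepsilon$ with datum $f_0$. Then
\[
  \norm{f^\varepsilon(t)-u(t)F}_{p,r}
  \le CK_0\,t^{-q}(\varepsilon^{2s}/t)^\gamma\qquad\text{for all }t>0.
\]
\end{corollary}

Indeed, $\varepsilon^df^\varepsilon(\varepsilon^{2s}t,\varepsilon x,v)$ solves
\eqref{eq:kin}. This change of variables preserves $M_\nu$ and the heat
equation, and it multiplies the norms by $\varepsilon^{2sq}\le1$.

\begin{table}[ht]
\centering
\begin{tabular}{llcc}
\toprule
\textbf{Equation}&\textbf{Case}&\textbf{$\gamma$ in \cite{CMT}}
&\textbf{$\gamma$ here}\\
\midrule
BGK&$F=\cM^s$&$\bar\gamma$&$1/2$\\
BGK&general $F$&$\min\{\bar\delta/(2s),\bar\gamma\}$
  &$\min\{\bar\delta/(2s),\delta',1/2\}$\\
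Nonlocal Fokker--Planck&&any $\gamma<1/2$&$1/2$\\
Fokker--Planck&$s=1$ or $p\ge2$&$\nu/(2s)$&$\nu/(2s)$\\
Fokker--Planck&$s<1$ and $p<2$&$(1-1/p)\,\nu/s$&$\nu/(2s)$\\
\bottomrule
\end{tabular}
\caption{Second-order exponents. The number
$\bar\gamma=\frac13(1-q(1-2s)_+)$ has to be positive in \cite{CMT}, which
restricts $p$. The hypotheses made there on a general $F$ correspond to
$\delta'\ge1/3$; see Section~\ref{sec:general}.}
\label{tab}
\end{table}

\paragraph{Strategy of the proof}
We condition on a random clock. For \eqref{I} with $F=\cM^s$, and for
\eqref{II} and \eqref{III}, the fundamental solution then becomes a density in
$v$ times a stable or Gaussian kernel in $x$. This kernel has a random scale
$A$ and is shifted by a multiple of $v$. Lemma~\ref{lem:kernel} bounds the cost
of removing the shift and changing the scale, and we take the expectation of
that bound. Three observations keep the computation short.

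For \eqref{I}, we do not fix the number of collisions. The flight times then
remain independent, and Wald's identity gives $A=\kappa t+O(\sqrt t)$ in the
mean. This replaces the Dirichlet distributions and simplex integrals of
\cite{CMT}. The only event we discard is exponentially unlikely, so a trivial
bound suffices on it.

Equations \eqref{II} and \eqref{III} are the same Gaussian model run with
different clocks. Completing one square puts both in the form above. No
perturbation of covariance matrices and no estimate of Fourier symbols is
needed.

Finally, the profile $uF$ is itself an average of Gaussians, which we build
from the same clock and compare path by path. In particular we need no
convergence theorem for the space-homogeneous equation.

\paragraph{Additional comments}
Several ingredients come from \cite{CMT}: averaging over collision histories,
formula \eqref{eq:PhiBGK}, the Gaussian mixture for \eqref{II}, and kernel
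estimates of the kind in Lemma~\ref{lem:kernel}. We prove what we use of them.
Writing a stable law as a Gaussian mixture is Bochner's subordination
\cite[Chapter~6]{Sato}. Conditioning on the subordinator is an established way
to obtain gradient bounds for equations with stable noise \cite{Zhang}; see
also \cite{CZ,HZ} for estimates on fractional kinetic kernels. The variance
computation in Lemma~\ref{lem:renewal} is the usual proof of Wald's second
identity.

\paragraph{Plan of the paper}
Section~\ref{sec:tools} contains the common tools. Sections~\ref{sec:BGK},
\ref{sec:NL} and \ref{sec:FP} prove Theorem~\ref{thm:main} for \eqref{I},
\eqref{II} and \eqref{III}, respectively. The parameters $p,r,\nu$ are always
as in that theorem, and constants $C,\lambda>0$ never depend on $t$ or $f_0$.
We use Minkowski's inequality $\norm{\E\Phi}_{p,r}\le\E\norm{\Phi}_{p,r}$
without further mention.

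\section{Random clocks and perturbation of stable laws}\label{sec:tools}

Let $(S_\tau)_{\tau\ge0}$ be the nondecreasing process with stationary
independent increments such that $\E e^{-zS_\tau}=e^{-\tau\phi(z)}$ for
$z\ge0$. We use two standard examples \cite{Sato}: the \emph{Poisson clock},
with $\phi(z)=1-e^{-z}$, and the \emph{stable clock}, with $\phi(z)=z^s$. For
$s=1$ the stable clock is just $S_\tau=\tau$. If $g\ge0$ is bounded and
continuous on an interval $J$, then
\begin{equation}\label{eq:laplace}
  \E\exp\Big(-\int_Jg\dd S\Big)=\exp\Big(-\int_J\phi(g(\tau))\dd\tau\Big).
\end{equation}
For step functions this is the independence of the increments, and the general
case follows by approximation. For the stable clock we deduce
\begin{equation}\label{eq:stable}
  \int_Jg\dd S\overset{\text{law}}{=}\Big(\int_Jg^s\Big)^{1/s}S_1,
  \qquad\qquad \E S_1^k<\infty\quad\text{for all }k\in(-\infty,s).
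\end{equation}
To check the moments, write $S_1^k$ as a multiple of
$\int_0^\infty e^{-zS_1}z^{-k-1}\dd z$ if $k<0$, or of
$\int_0^\infty(1-e^{-zS_1})z^{-k-1}\dd z$ if $0<k<s$, and take expectations.

We also recall two Chernoff bounds, both obtained by applying Markov's
inequality to a decreasing exponential. Let $N$ be a Poisson variable of mean
$a$, and let $Y_i\ge0$ be i.i.d.\ with mean $y\in(0,\infty)$. Then
\begin{equation}\label{eq:chernoff}
  \Prob(N\le a/2)\le(2/e)^{a/2},\qquad
  \Prob\big(Y_1+\dots+Y_n\le\tfrac34ny\big)\le e^{-\lambda n}.
\end{equation}

The next lemma is our only analytic estimate. Put $q_p:=\frac d2(1-\frac1p)$,
so that $q=q_p/s$. Taking $s=1$, the lemma applies to $H_a$ with $q_p$ in place
of $q$.

\begin{lemma}\label{lem:kernel}
Let $0<m\le\min\{a,a'\}$, $h\in\R^d$ and $\alpha,\beta\in(0,1]$. Then
$\norm{P_a}_p\le Cm^{-q}$ and
\[
  \norm{P_a(\cdot-h)-P_{a'}}_p\le Cm^{-q}
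  \bigg[\Big(\frac{|h|}{m^{1/(2s)}}\Big)^\alpha
  +\Big(\frac{|a-a'|}m\Big)^\beta\bigg].
\]
\end{lemma}

\begin{proof}
By scaling,
$\norm{H_a}_p+a^{1/2}\norm{\nabla H_a}_p+a\norm{\partial_aH_a}_p=Ca^{-q_p}$.
Comparing Fourier transforms gives $P_a=\E H_{a^{1/s}S_1}$ for the stable
clock. Since $S_1$ has all negative moments, it follows that
\[
  \norm{P_a}_p+a^{1/(2s)}\norm{\nabla P_a}_p+a\norm{\partial_aP_a}_p\le Ca^{-q}.
\]
Therefore $\norm{P_a(\cdot-h)-P_a}_p\le Cm^{-q}\min\{1,|h|m^{-1/(2s)}\}$ and
$\norm{P_a-P_{a'}}_p\le Cm^{-q}\min\{1,|a-a'|/m\}$. We conclude with
$\min\{1,z\}\le z^\alpha$, and likewise for $\beta$.
\end{proof}

\section{The linear BGK equation}\label{sec:BGK}

Here $\cL$ is the operator \eqref{I} and $\kappa=\Gamma(2s)$.

\begin{theorem}\label{thm:BGK}
If $F=\cM^s$, then \eqref{eq:main} holds with
$\gamma=\gamma_0:=\min\{\frac12,\frac\nu{2s}\}$.
\end{theorem}

Until the last step of the proof, $F$ may be any probability density with
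\begin{equation}\label{eq:weight}
  (1+|v|^\nu)F\in L^r(\R^d).
\end{equation}

\subsection{Preliminary results}

Let $\tau_1,\tau_2,\dots$ be independent exponential variables of mean $1$. Set
$t_0=0$, $t_n=\tau_1+\dots+\tau_n$, and
\[
  N=\max\{n:t_n\le t\},\qquad \ell=t-t_N,\qquad
  A=\frac1{2s}\sum_{i=2}^N\tau_i^{2s}.
\]
Consider a particle which starts from $(X_0,V_0)$ with law $f_0$, moves freely,
and receives at each time $t_i$, $i\ge1$, an independent velocity $V_i$ with law
$F$. Its law at time $t$ is $f(t)$: splitting according to the value of $N$
gives the iterated Duhamel formula for \eqref{eq:kin}. Hence $f(t)=\E\Phi$,
where $\Phi$ is the density of the particle given $(\tau_i)$.

If $N=0$, then $\Phi=f_0(x-tv,v)$. Otherwise the velocity is $V_N$ and the
position is $X_0+\tau_1V_0+\sum_{i=2}^N\tau_iV_{i-1}+\ell V_N$. Writing $Q$ for
the conditional law of $\sum_{i=2}^N\tau_iV_{i-1}$, we get
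\begin{equation}\label{eq:PhiBGK}
  \Phi(x,v)=F(v)\,(Q*\rho_1)(x-\ell v),\qquad
  \rho_1(x)=\int f_0(x-\tau_1w,w)\dd w .
\end{equation}
Both $\norm{\rho_1}_p$ and $\norm{u(t)}_p$ are at most $\norm{f_0}_{p,1}$. So
for every collision history and every $t\ge0$,
\begin{equation}\label{eq:trivialBGK}
  \norm{\Phi-u(t)F}_{p,r}\le CK_0 .
\end{equation}

\begin{lemma}\label{lem:renewal}
Let $t\ge6$ and $\cG=\{N\ge t/2,\ A\ge\kappa t/4\}$. Then
\[
  \E\ell^\nu\le C,\qquad
  \E\big[|A-\kappa t|\one_\cG\big]\le C\sqrt t,\qquad
  \Prob(\cG^c)\le Ce^{-\lambda t}.
\]
\end{lemma}

\begin{proof}
We have $\Prob(\ell>z)\le e^{-z}$ and $\Prob(t_{N+1}-t>z)=e^{-z}$. Hence
$\ell$, $t_{N+1}-t$ and their sum $\tau_{N+1}$ have moments of every positive
order bounded uniformly in $t$.

The variables $Y_i=\tau_i^{2s}/(2s)-\kappa\tau_i$ are centred, because
$\E\tau_i^{2s}=2s\,\Gamma(2s)$. Put
\[
  \Sigma=\sum_{i=1}^{N+1}Y_i=\sum_{i\ge1}Y_i\one_{\{t_{i-1}\le t\}}.
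\]
As $t_{i-1}$ depends only on $\tau_1,\dots,\tau_{i-1}$, the terms of the last
series are orthogonal. Thus $\E\Sigma^2=\E Y_1^2\;\E(N+1)=C(t+1)$. The second
bound follows, since for $N\ge1$
\[
  A-\kappa t=\Sigma-\frac{\tau_1^{2s}+\tau_{N+1}^{2s}}{2s}+\kappa(t_{N+1}-t).
\]

Finally let $n=\lceil t/2\rceil$, so that $n-1\ge t/3$. On $\cG^c$ we have
either $N<t/2$ or $\sum_{i=2}^n\tau_i^{2s}/(2s)\le\frac34\kappa(n-1)$. Both
events are covered by \eqref{eq:chernoff}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:BGK}}

By \eqref{eq:trivialBGK} we may assume $t\ge6$. On $\cG$, formula
\eqref{eq:PhiBGK} gives
\[
  \Phi-u(t)F=F(v)\iint
  \big[Q(x-y-\tau_1w-\ell v)-P_{\kappa t}(x-y)\big]f_0(y,w)\dd y\dd w .
\]
By Lemma~\ref{lem:kernel} with $m=\kappa t/4$, the $L^p_x$ norm of the bracket
is at most
\[
  \norm{Q-P_A}_p+Ct^{-q}\bigg[
  \frac{\tau_1^\nu|w|^\nu+\ell^\nu|v|^\nu}{t^{\nu/(2s)}}
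  +\frac{|A-\kappa t|}t\bigg].
\]
Integrate against $f_0$, multiply by $F(v)$ and take the $L^r_v$ norm, using
\eqref{eq:weight}. Then take expectations, using Lemma~\ref{lem:renewal} and,
on $\cG^c$, the bound \eqref{eq:trivialBGK}. The result is
\begin{equation}\label{eq:BGKfinal}
  \norm{f(t)-u(t)F}_{p,r}\le CK_0\,t^{-q-\gamma_0}
  +\norm{F}_r\,\E\big[\norm{Q-P_A}_p\one_\cG\big].
\end{equation}

Now let $F=\cM^s$. Condition \eqref{eq:weight} holds, because $F\in L^r$ and
$\norm{|v|^\nu F}_r\le C\,\E S_1^{\nu/2-q_r}<\infty$ by subordination and
\eqref{eq:stable}. Moreover
$\widehat Q(\xi)=\prod_{i=2}^N\widehat F(\tau_i\xi)=e^{-A|\xi|^{2s}}$, so
$Q=P_A$ and the last term of \eqref{eq:BGKfinal} vanishes. \qed

\subsection{General equilibria}\label{sec:general}

For other equilibria the result of \cite[Section~3.3]{CMT} is conditional on a
Berry--Esseen estimate, and so is ours. In our notation the hypothesis reads as
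follows.

\begin{assumption}\label{ass:BE}
The density $F$ satisfies \eqref{eq:weight}. There are
$n_0\ge2$ and $\bar\delta,\delta'>0$, and for each $t\ge1$ a set $E_t$ of
collision histories with $\Prob(E_t^c)\le Ct^{-\delta'}$, such that whenever
$N\ge n_0$
\[
  \norm{Q-P_A}_p\le CA^{-q}N^{-\bar\delta/(2s)}\ \text{ on }E_t,
  \qquad
  \norm{Q}_p\le CA^{-q}\ \text{ on }E_t^c .
\]
\end{assumption}

In \cite{CMT} the set $E_t^c$ is required to be as unlikely as the improbable
region of that paper. This means $\delta'=1-2\bar\gamma\ge1/3$.

\begin{theorem}
Under Assumption~\ref{ass:BE}, estimate \eqref{eq:main} holds with
$\gamma=\min\{\gamma_0,\frac{\bar\delta}{2s},\delta'\}$.
\end{theorem}

\begin{proof}
By \eqref{eq:trivialBGK} we may assume $t\ge\max\{6,2n_0\}$. On $\cG$ we then
have $\norm{Q-P_A}_p\le Ct^{-q}(t^{-\bar\delta/(2s)}+\one_{E_t^c})$. Insert this
in \eqref{eq:BGKfinal}.
\end{proof}

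\begin{remark}[On condition \eqref{eq:weight}]
For $s<1$ and $r=p$, condition \eqref{eq:weight} follows from the hypotheses
$F\in L^p$ and $F\sim|v|^{-d-2s}$ of \cite{CMT}. For $s=1$ it is not listed
there, but the argument sketched there uses $\norm{|v|F}_p<\infty$ to bound the
term $\mathcal N_3$.

Some condition of this kind is necessary. Let $p=r=\infty$, let $F$ be bounded,
and let $f_0$ be bounded with compact support. For large $|v|$, Duhamel's
formula reads $f(t,x,v)=F(v)\int_0^te^{-\tau}\rho(t-\tau,x-\tau v)\dd\tau$,
where $\rho=\int f\dd v$. By dominated convergence, the mean of this time
integral over any ball in $x$ tends to $0$ as $|v|\to\infty$. Hence
$\norm{f(t)-u(t)F}_\infty\ge\norm{u(t)}_\infty
\operatorname{ess\,lim\,sup}_{|v|\to\infty}F$. No $\gamma>0$ is then possible
unless $F$ vanishes at infinity, which moment bounds do not guarantee.
\end{remark}

\section{The nonlocal kinetic Fokker--Planck equation}\label{sec:NL}

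We turn to the operator \eqref{II}, for which $s=\kappa=1$.

\begin{theorem}\label{thm:NL}
In case \eqref{II}, estimate \eqref{eq:main} holds with $r=1$ and
$\gamma=\nu/2$.
\end{theorem}

\subsection{Preliminary results}\label{sec:mixture}

This subsection covers \eqref{II} and \eqref{III} together. Both operators have
the form $\cL f=-\phi(-\Delta_v)f+\dv_v(vf)$, where $\phi$ belongs to the
Poisson clock for \eqref{II} and to the stable clock for \eqref{III}. For $a>0$
put
\[
  I_a=\int_0^\infty e^{-a\tau}\dd S_\tau .
\]
Solving $\cL F=0$ in Fourier variables gives
$\widehat F(\eta)=\exp(-\int_0^\infty\phi(e^{-2\tau}|\eta|^2)\dd\tau)$. By
\eqref{eq:laplace}, this says that
\begin{equation}\label{eq:Fmix}
  F=\E H_{I_2}.
\end{equation}
Equation \eqref{eq:kin} becomes
$\partial_t\widehat f+(\eta-\xi)\cdot\nabla_\eta\widehat f
=-\phi(|\eta|^2)\widehat f$, whose solution is
\[
  \widehat f(t,\xi,\eta)=\widehat{f_0}\big(\xi,\xi+e^{-t}(\eta-\xi)\big)
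  \exp\Big(-\int_0^t\phi\big(|\xi+e^{-\tau}(\eta-\xi)|^2\big)\dd\tau\Big).
\]
The first factor is the transform of $g_t(x,v)=e^{dt}f_0(x-(e^t-1)v,e^tv)$,
which is the image of $f_0$ under $(y,w)\mapsto(y+(1-e^{-t})w,e^{-t}w)$.
Applying \eqref{eq:laplace} to the second factor, we obtain
\[
  f(t)=\E\Phi,\qquad \Phi=\mu*g_t,\qquad
  \widehat\mu(\xi,\eta)
  =\exp\Big(-\int_0^t|\xi+e^{-\tau}(\eta-\xi)|^2\dd S_\tau\Big).
\]
Here $\mu$ is a random Gaussian probability measure on $\R^{2d}$, possibly
degenerate. In particular
\begin{equation}\label{eq:trivialFP}
  \norm{\Phi}_{p,r}\le\norm{g_t}_{p,r}=e^{dt(1-1/r)}\norm{f_0}_{p,r}.
\end{equation}
Together with $\norm{u(t)}_p\le\norm{f_0}_{p,1}$, this proves \eqref{eq:main}
for $t\le6$ in both cases. From now on $t\ge6$.

Define
\[
  b=\int_0^te^{-\tau}\dd S_\tau,\qquad c=\int_0^te^{-2\tau}\dd S_\tau,
\]
and, when $c>0$,
\[
  R=\frac b{\sqrt c},\qquad A=S_t-R^2,\qquad \theta=\frac bc-1 .
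\]
Note that $0\le\theta\le R/\sqrt c$. Completing the square gives
\[
  -\log\widehat\mu=S_t|\xi|^2+2b\,\xi\cdot(\eta-\xi)+c|\eta-\xi|^2
  =A|\xi|^2+c|\eta+\theta\xi|^2 .
\]
Therefore, if $A,c>0$, the measure $\mu$ has the density
\begin{equation}\label{eq:mu}
  \mu(x,v)=H_A(x-\theta v)\,H_c(v).
\end{equation}

\begin{lemma}\label{lem:AR}
If $c>0$ and $\epsilon\in(0,1)$, then
\[
  4A\ge\min\{S_{t/3},\,S_t-S_{2t/3}\},\qquad
  R^2\le c^{-\epsilon}I_\epsilon^{1+\epsilon}.
\]
\end{lemma}

\begin{proof}
We have $A=\int_0^t(1-z(\tau))^2\dd S_\tau$ with $z(\tau)=(b/c)e^{-\tau}$, and
$e^{t/6}\ge2$. If $z(t/2)\ge1$, then $z\ge2$ on $[0,t/3]$. Otherwise $z\le1/2$
on $[2t/3,t]$. This proves the first bound. For the second, apply H\"older's
inequality to
$e^{-\tau}\le(e^{-2\tau})^{(1-\epsilon)/2}(e^{-\epsilon\tau})^{(1+\epsilon)/2}$
to get $b^2\le c^{1-\epsilon}I_\epsilon^{1+\epsilon}$.
\end{proof}

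We now compare $\Phi$, for a fixed path of the clock, with a product.

\begin{proposition}\label{prop:compare}
Suppose that $A,c>0$. Given $\bar A,\bar c>0$, set
\[
  \bar\Phi(x,v)=(H_{\bar A}*u_0)(x)\,H_{\bar c}(v),\qquad
  m=\min\{A,\bar A\},\qquad n=\min\{c,\bar c\}.
\]
For $\alpha\in(0,1]$ and $\beta\in(0,\nu/2]$ we have
$\norm{\Phi-\bar\Phi}_{p,r}\le C(1+M_\nu)\,\cD$, where
\[
  \cD=m^{-q_p}n^{-q_r}\bigg[\Big(\frac{1+R^2}m\Big)^{\nu/2}
  +\Big(\frac{|A-\bar A|}m\Big)^\alpha
  +\Big(\frac{e^{-2t}+|c-\bar c|}n\Big)^\beta\bigg].
\]
\end{proposition}

\begin{proof}
Write $v'=v-e^{-t}w$ and $h=(1-e^{-t})w+\theta v'$. By \eqref{eq:mu}, the
difference $\Phi-\bar\Phi$ is the integral against $f_0(y,w)\dd y\dd w$ of
\[
  \big[H_A(x-y-h)-H_{\bar A}(x-y)\big]H_c(v')
  +H_{\bar A}(x-y)\big[H_c(v')-H_{\bar c}(v)\big].
\]
For the first term we apply Lemma~\ref{lem:kernel} in $x$. Since
$|h|\le|w|+R|v'|/\sqrt c$ and
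$\norm{(|\cdot|/\sqrt c)^\nu H_c}_r=Cc^{-q_r}$, its $\norm{\cdot}_{p,r}$ norm is
at most
\[
  Cm^{-q_p}n^{-q_r}\bigg[\frac{|w|^\nu+R^\nu}{m^{\nu/2}}
  +\Big(\frac{|A-\bar A|}m\Big)^\alpha\bigg].
\]
For the second term we apply Lemma~\ref{lem:kernel} in $v$, with exponents
$2\beta$ and $\beta$. Its norm is at most
\[
  Cm^{-q_p}n^{-q_r}\bigg[|w|^{2\beta}\Big(\frac{e^{-2t}}n\Big)^\beta
  +\Big(\frac{|c-\bar c|}n\Big)^\beta\bigg].
\]
It remains to integrate against $f_0$, using $|w|^{2\beta}\le1+|w|^\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:NL}}

Let $S$ be the Poisson clock and $r=1$, so that $q_r=0$ and $q_p=q$. We choose
\[
  \bar A=t,\qquad\bar c=I_2,\qquad\alpha=1,\qquad\beta=\nu/8 .
\]
Then $n=c$, and $\E\bar\Phi=u(t)F$ by \eqref{eq:Fmix}. Let $\cG$ now be the
event that $S_{t/3}$ and $S_t-S_{2t/3}$ are both at least $t/6$. By
\eqref{eq:chernoff} and \eqref{eq:trivialFP},
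\[
  \E\big[\norm{\Phi-\bar\Phi}_{p,1}\one_{\cG^c}\big]\le CK_0e^{-\lambda t}.
\]

On $\cG$ the first jump time $t_1$ of $S$ is at most $t$, so $c\ge e^{-2t_1}$.
Hence
\[
  \E\big[c^{-1/4}\one_\cG\big]\le\E e^{t_1/2}=2 .
\]
Lemma~\ref{lem:AR} gives $m\ge t/24$ on $\cG$. The variable
$I_\epsilon\le\sum_{j\ge0}e^{-\epsilon j}(S_{j+1}-S_j)$ has moments of all
positive orders. So the same lemma with $\epsilon=1/8$ and the Cauchy--Schwarz
inequality give $\E[R^2\one_\cG]\le C$. Consequently
\[
  \E\big[|A-t|\one_\cG\big]\le\E|S_t-t|+C\le C\sqrt t .
\]
Finally, $\bar c\ge c$ and $\E(\bar c-c)=e^{-2t}/2$. The Cauchy--Schwarz and
Jensen inequalities therefore yield
\[
  \E\Big[\Big(\frac{e^{-2t}+\bar c-c}c\Big)^{1/8}\one_\cG\Big]\le Ce^{-t/4}.
\]
By Jensen's inequality once more, these three bounds give
$\E[\cD\one_\cG]\le Ct^{-q}\big(t^{-\nu/2}+t^{-1/2}+e^{-\nu t/4}\big)$.
Proposition~\ref{prop:compare} completes the proof. \qed

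\section{The classical and fractional kinetic Fokker--Planck equations}
\label{sec:FP}

It remains to treat \eqref{III} for $t\ge6$. Here only the velocity moment of
$f_0$ enters.

\begin{theorem}\label{thm:FP}
In case \eqref{III}, for all $s\in(0,1]$, $p,r\in[1,\infty]$ and $t\ge6$,
\[
  \norm{f(t)-u(t)\cM^s}_{p,r}\le C(1+M_\nu)\,t^{-q-\nu/(2s)}.
\]
\end{theorem}

\begin{remark}
By \eqref{eq:trivialFP} and $\norm{u(t)}_p\le Ct^{-q}$, the same bound holds for
all $t>0$ once $\norm{f_0}_{p,r}$ is added to $1+M_\nu$. This is the form
stated in \cite[Theorem~5.1]{CMT}.
\end{remark}

\subsection{Proof of Theorem \ref{thm:FP}}

We use Section~\ref{sec:mixture} with the stable clock. Now $c>0$ almost surely,
and so is $A$ by Lemma~\ref{lem:AR}. For $s<1$ the scale $A$ does not
concentrate, so $\bar A$ has to be random and independent of $\bar c$. Let $S'$
be an independent copy of $S$, let $T\in[1,t]$, and exchange the increments of
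the two clocks after time $T$:
\[
  \bar A=S'_T+(S_t-S_T),\qquad
  \bar c=\int_0^Te^{-2\tau}\dd S_\tau+\int_T^\infty e^{-2\tau}\dd S'_\tau .
\]
These variables are built from disjoint sets of increments, so they are
independent. They have the laws of $S_t$ and $I_2$. Since $\E H_{S_t}=P_t$,
formula \eqref{eq:Fmix} gives $\E\bar\Phi=u(t)\cM^s$. By
Proposition~\ref{prop:compare} it suffices to bound $\E\cD$. We need two facts,
both uniform in $t$ and $T$.

\medskip\noindent
\emph{(a) The variables $t^{1/s}/m$ and $1/n$ have bounded moments of every
positive order.} By Lemma~\ref{lem:AR},
$4m\ge\min\{S_{t/3},S_t-S_{2t/3},\bar A\}$, and each of these three variables
has the law of a fixed multiple of $t^{1/s}S_1$. Likewise $c$ and $\bar c$ have
the laws of multiples of $S_1$, with factors bounded below. Now use the negative
moments in \eqref{eq:stable}.

\medskip\noindent
\emph{(b) The variables}
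\[
  Z_1=1+R^2,\qquad Z_2=T^{-1/s}|A-\bar A|,\qquad
  Z_3=e^{2T}\big(e^{-2t}+|c-\bar c|\big)
\]
\emph{have bounded moments of every order $k\in(0,s)$.} For $Z_1$, choose
$\epsilon$ in Lemma~\ref{lem:AR} with $k(1+\epsilon)<s$, and apply H\"older's
inequality together with (a) and \eqref{eq:stable}. For $Z_2$ and $Z_3$, use the
bound on $Z_1$, \eqref{eq:stable}, and
\[
  |A-\bar A|\le R^2+S_T+S'_T,\qquad
  |c-\bar c|\le\int_T^\infty e^{-2\tau}\dd S_\tau
  +\int_T^\infty e^{-2\tau}\dd S'_\tau .
\]
Each of the last two integrals has the law of $e^{-2T}I_2$.

\medskip
Since $\nu<2s$, we can fix $\alpha\in(\nu/2,s)$. With $\beta=\nu/2$ and
$U=(1+t^{1/s}/m)^{q_p+1}(1+1/n)^{q_r+1}$, we have
\[
  \cD\le t^{-q}\,U\Big[t^{-\nu/(2s)}Z_1^{\nu/2}+(T/t)^{\alpha/s}Z_2^\alpha
  +e^{-\nu T}Z_3^{\nu/2}\Big].
\]
Every $Z_i$ appears with a power smaller than $s$, and all moments of $U$ are
bounded by (a). Hence (b) and H\"older's inequality give
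\[
  \E\cD\le Ct^{-q}\Big[t^{-\nu/(2s)}+(T/t)^{\alpha/s}+e^{-\nu T}\Big].
\]
Choose $T=t^{1-\nu/(2\alpha)}\in[1,t]$. The second term in the bracket then
equals the first, and the third decays faster than any power of $t$. This
proves Theorem~\ref{thm:FP} and completes the proof of
Theorem~\ref{thm:main}. \qed

\end{document}
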